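\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\vx}{\boldsymbol{x}}
\DeclareMathOperator{\avg}{avg}

\title{New Bounds for Egalitarian Multi-Facility Location Mechanisms on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized mechanisms that open $k$ facilities on the real line so as
to minimize the largest distance from an agent to the nearest facility. For
strategyproof mechanisms, the best known approximation ratios are $5/3$ for
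$k=2$ (Procaccia and Tennenholtz, 2009) and $2$ for $k\ge3$ (Fotakis and Tzamos,
2013). The best known lower bound is $3/2$ for every $k$.

Our main result is a lower bound of $2-O(\log\log k/\log k)$ for
false-name-proof mechanisms. This class contains every strategyproof mechanism
that depends only on the set of reported locations, including both mechanisms
above. Its optimal guarantee over all $k$ is therefore exactly $2$. For arbitrary
strategyproof mechanisms we prove a lower bound of $5/3-1/(k-1)$.

We then turn to two facilities and give a strategyproof $13/8$-approximate
mechanism. Thus $5/3$ is not optimal for two facilities, and many facilities
are strictly harder than two. The exact ratios for arbitrary strategyproof
mechanisms remain open.
\end{abstract}

\section{Introduction}

Locating several facilities on a line is one of the problems with which
Procaccia and Tennenholtz~\cite{PT} began the study of approximate mechanism
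design without money. There are $n$ agents with private locations
$\vx=(x_1,\dots,x_n)\in\R^n$. A mechanism $\mech$ maps their reports to a random
set $F$ of at most $k$ facilities, and agent $i$ pays the expected distance from
$x_i$ to $F$. The \emph{egalitarian} objective is
$\MC(\mech,\vx)=\E[\max_i d(x_i,F)]$. We ask how closely the optimum can be
approximated if no agent may gain by lying.

For one facility the answer is $3/2$~\cite{PT}. For two facilities, the same
paper gives a $5/3$-approximation and a lower bound of $3/2$. For arbitrary $k$,
the \emph{Equal Cost} mechanism of Fotakis and Tzamos~\cite{FT16} has ratio $2$.
To our knowledge, none of these bounds has been improved. In particular, it was
not known whether the optimal ratio depends on $k$ at all.

All three mechanisms look only at the \emph{set} of reported locations, as does
the objective itself. This makes them \emph{false-name-proof}: an agent cannot
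gain even by submitting several reports.

\paragraph{Our Contributions.}
We consider two regimes. Table~\ref{tab:results} summarizes the bounds.

\medskip\noindent
\emph{(1) Many facilities.}\quad
Every false-name-proof mechanism has ratio at least $2-O(\log\log k/\log k)$
(Theorem~\ref{thm:fnp}). Hence no constant below $2$ is achievable for all $k$,
and Equal Cost is asymptotically optimal in this class. Under strategyproofness
alone, we prove a lower bound of $5/3-1/(k-1)$ as $n\to\infty$
(Theorem~\ref{thm:sp}). This exceeds $3/2$ for $k\ge8$, but it does not close
the gap to $2$.

\medskip\noindent
\emph{(2) Two facilities.}\quad
We design the \emph{Virtual-Span Mechanism}, which is strategyproof,
false-name-proof and $13/8$-approximate (Theorem~\ref{thm:two}). By
Theorem~\ref{thm:sp}, no strategyproof mechanism has this guarantee for
$k\ge26$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
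\hline
Setting & Previous bounds & This paper\\
\hline
$k\to\infty$, false-name-proof & $[3/2,\ 2]$ & $2$\\
$k\to\infty$, strategyproof & $[3/2,\ 2]$ & $[5/3,\ 2]$\\
$k=2$, either class & $[3/2,\ 5/3]$ & $[3/2,\ 13/8]$\\
\hline
\end{tabular}
\caption{The optimal egalitarian ratio of randomized mechanisms on the line.}
\label{tab:results}
\end{table}

\paragraph{Techniques.}
Our lower bounds build on the argument of Gomes, Klumper, Sch\"afer and
Schl\"oter~\cite{GKSS} for one facility in $\R^d$. They average over the
vertices of a simplex to find a cluster of agents with high cost. They then
spread this cluster over a sphere. The cost at its true location cannot drop,
and this forces a large maximum cost.

On the line a simplex is a pair of points, and their argument gives $3/2$,
because spreading the cluster doubles the optimum. We avoid this loss by
averaging over \emph{many} pairs that compete for a few spare facilities. A
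typical pair receives almost none of them, so its agents pay about $\opt$ on
average. When these agents spread out, the optimal solution can assign the sparefacilities to them, so $\opt$ does not grow. The sphere is replaced by a
configuration that conceals where the deviating agents came from.

The two-facility mechanism follows the pattern of the Chord-Midpoint Mechanism
of~\cite{GKSS}. It switches to a coarser lottery once the reports are spread
out, and we analyze a misreport as an expansion followed by a shrinking step.
Its outcomes adapt those of~\cite{PT} and the alternating endpoints
of~\cite{FT16}. The new feature is that each facility sometimes serves the inner
end of the opposite cluster.

\paragraph{Related Work.}
See~\cite{survey} for a survey.

\emph{Egalitarian Cost.}
For $k\ge3$, no deterministic anonymous strategyproof mechanism has a bounded
ratio on the line~\cite{FT14}. Escoffier et al.~\cite{EGNPS} study randomized
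mechanisms for $n=k+1$. Recent work on the egalitarian objective
\cite{BT,GKSS,HI,NPS} concerns one facility in Euclidean space.

\emph{Utilitarian Cost.}
Lu et al.~\cite{LSWZ} gave a $4$-approximation of the sum of costs for two
facilities, which Ma and Peng~\cite{MP} recently improved. For progress on more
than two facilities, see~\cite{AMS,Jia}.

\emph{False-Name-Proofness.}
This requirement was studied for one facility by Todo et al.~\cite{TIY} and for
two facilities by Sonoda et al.~\cite{STY}.

\section{Preliminaries}

We write $d(z,F)=\min_{f\in F}|z-f|$ and $c_{\vx}(z)=\E[d(z,\mech(\vx))]$. A
mechanism is \emph{strategyproof} (in expectation) if
$c_{\vx}(x_i)\le c_{(x_i',\vx_{-i})}(x_i)$ for all $\vx$, $i$ and $x_i'$. It is
\emph{$\alpha$-approximate} if $\MC(\mech,\vx)\le\alpha\cdot\opt(\vx)$ for all
$\vx$, where $\opt(\vx)=\min_{|F|\le k}\max_i d(x_i,F)$. Facilities may be
placed anywhere in $\R$.

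We use the following cluster-deviation lemma from~\cite{GKSS}. It also appears
in~\cite{LSWZ}, as partial group strategyproofness.

\begin{lemma}\label{lem:cluster}
Let $\mech$ be strategyproof. If $\vx'$ arises from $\vx$ by changing the reports
of some agents who are all located at $z$, then $c_{\vx'}(z)\ge c_{\vx}(z)$.
\end{lemma}

\begin{proof}
Change the reports one at a time. No step lowers the cost at $z$.
\end{proof}

Consider an anonymous mechanism that accepts any finite number of reports. It is
\emph{false-name-proof} if no agent can lower their expected cost by replacing
their truthful report with a nonempty list of reports. It is \emph{set-based} if
its output distribution depends only on the set of reported points.

A set-based strategyproof mechanism is false-name-proof. Indeed, one agent at
$z$ yields the same output as several agents at $z$, and
Lemma~\ref{lem:cluster} applies to those. We identify a finite set $X$ with the
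profile that has one agent at each of its points. False-name-proofness implies
\begin{equation}\label{eq:mono}
c_X(x)\le c_Y(x)\qquad\text{whenever }x\in X\subseteq Y .
\end{equation}

Equal Cost covers the reports, greedily from the left, by at most $k$ disjoint
intervals of the least possible common length. It opens one facility per
interval, alternating between left and right endpoints, and a fair coin decides
how the alternation starts. For every $k$ and $n$ it is strategyproof and
$2$-approximate~\cite{FT16}. It is set-based, and hence false-name-proof.

\section{Many Facilities}

\subsection{Lower Bound for Strategyproof Mechanisms}

In this subsection, mechanisms need not be anonymous.

\begin{theorem}\label{thm:sp}
Let $k\ge3$ and $B\ge1$ be integers. Any strategyproof mechanism for $k$
facilities and $n\ge2(k-1)+4B$ agents has approximation ratio at least
\[
\frac53-\frac1{k-1}-\sqrt{\frac{2(k-1)}{B}} .
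\]
\end{theorem}

We begin with the inequality that replaces the simplex average of~\cite{GKSS}.

\begin{lemma}\label{lem:count}
Let the points of a finite set $A\subset\R$ be at pairwise distance at least
$2r$. Then every finite set $F$ satisfies
\[
\sum_{z\in A}\min\{d(z,F),2r\}\ \ge\ 2r\,(|A|-|F|).
\]
\end{lemma}

\begin{proof}
A facility $f$ is at distance less than $2r$ from at most two points of $A$. If
there are two, their distances to $f$ add up to at least $2r$. In either case
$\sum_{z\in A}\max\{2r-|z-f|,0\}\le2r$. Summing over $f\in F$ gives
$\sum_{z\in A}\max\{2r-d(z,F),0\}\le2r|F|$, which is the claim.
\end{proof}

Put $m=k-1$ and $A=\{100j\pm3: 1\le j\le m\}$. This set consists of $m$ pairs,
so one facility is spare. Agents in pair $j$ will deviate to the four points
$G_j=\{100j\pm1,\ 100j\pm7\}$. We have $\opt(A\cup G_j)\le3$, by opening
facilities at $100j\pm4$ and at the centers of the other pairs. The next lemma
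shows that, after the deviation, the maximum cost exceeds the average cost of
pair $j$ by at least $2$.

\begin{lemma}\label{lem:gadget}
Let $|F|\le k$ and $M=\max_{z\in A\cup G_j}d(z,F)$. Then
\[
d(100j-3,F)+d(100j+3,F)\le 2M-4 .
\]
\end{lemma}

\begin{proof}
Translate $100j$ to the origin and write $d(z)=d(z,F)$.

Suppose that no facility lies in $(-3,3)$. By symmetry, assume $d(-3)\ge d(3)$.
Then
\[
d(-1)\ge\min\{d(-3)+2,\ d(3)+4\}.
\]
If the first term is the minimum, then $2M\ge2d(-1)\ge d(-3)+d(3)+4$. Otherwise
$2M\ge d(-3)+d(-1)\ge d(-3)+d(3)+4$.

Now suppose that a facility $f$ lies in $(-3,3)$. Then $d(-3)+d(3)\le6$, so we
may assume $M<5$. Each of the other $k-2$ pairs then needs its own facility, and
$-7$ and $7$ need two more. This accounts for all facilities, so $f$ serves $-7$
or $7$, say $7$. Hence $d(3)\le(7-f)-4\le M-4$. Also $d(-3)\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
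Let $\mech$ be $\alpha$-approximate. Form $B$ blocks of four agents each. Fix the
remaining agents in $A$ so that every point of $A$ is occupied. Place each block
at an independent uniformly random point of $A$, and call the resulting profile
$\vx$. Finally, pick a block uniformly at random and let $Z$ be its location.

Let $\pi_z$ be the fraction of blocks at $z$. It has mean $1/(2m)$ and variance
at most $1/(2mB)$, so $\E\sum_{z}|\pi_z-1/(2m)|\le\sqrt{2m/B}$. For any $F$ with
$|F|\le k$, the function $\min\{d(\cdot,F),6\}$ takes values in $[0,6]$. By
Lemma~\ref{lem:count}, its average over $A$ is at least $3(1-1/m)$. Therefore
\[
\sum_{z\in A}\pi_z\,d(z,F)\ \ge\ 3\Big(1-\frac1m\Big)
-3\sum_{z\in A}\Big|\pi_z-\frac1{2m}\Big| .
\]
Taking expectations over $\vx$ and $F=\mech(\vx)$, we obtain
\begin{equation}\label{eq:truthful}
\E[c_{\vx}(Z)]\ \ge\ 3\Big(1-\frac1m-\sqrt{\frac{2m}B}\Big).
\end{equation}

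Let $j$ be the pair containing $Z$. Let the four agents of the chosen block
report the points of $G_j$ in increasing order, and call the new profile $\vx'$.
Conditional on the chosen block and on $\vx'$, the point $Z$ is uniform on
$\{100j-3,100j+3\}$. Lemmas~\ref{lem:cluster} and~\ref{lem:gadget} now give
\[
\E[c_{\vx}(Z)]\le\E[c_{\vx'}(Z)]\le\E[\MC(\mech,\vx')]-2\le3\alpha-2 .
\]
Comparing this with~\eqref{eq:truthful} proves the theorem.
\end{proof}

\subsection{Tight Bound for False-Name-Proof Mechanisms}

\begin{theorem}\label{thm:fnp}
Let $t\ge2$ be an integer and let $k\ge(4t^3)^{t+1}$. Any $k$-facility mechanism
that satisfies~\eqref{eq:mono} has approximation ratio at least $2-22/(t+8)$. In
particular, every false-name-proof mechanism has ratio at least
$2-O(\log\log k/\log k)$.
\end{theorem}

The idea is to conceal a pair inside a long, densely occupied interval. If the
maximum cost on such an interval is $M$, then the average cost is at most about
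$M/2$. A concealed point pays about $\opt$, which suggests
$\E[M]\ge(2-o(1))\opt$.

There is one obstacle. With small probability, a mechanism can move all
facilities far away from the interval, and then the average cost there is close
to $M$. We therefore use intervals of $t$ very different lengths, and compare
each with sparse intervals nearby. For any given $M$, all lengths but one are
harmless. Either the interval is much longer than $M$, or it and its sparse
neighbors have nearly the same cost on the scale of $M$.

\paragraph{Construction.}
For $j\ge1$ let $P_j=(4t^3)^j$. A \emph{slot} of level $j$ is a set of $P_j$
consecutive integers. A \emph{group} of level $j$ consists of $t^2$ such slots,
with consecutive left ends $2P_j$ apart. Its diameter is less than $2t^2P_j$.

For each $j\in\{1,\dots,t\}$ take $P_t/P_j$ groups of level $j$, and place all
groups at mutual distance at least $2t$. Every level then contains $t^2P_t$
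integers. Put
\[
K=t^2P_t/4\qquad\text{and}\qquad k_0=(1+1/t)K .
\]
Both are integers, and $k_0\le k$. To absorb the surplus facilities, fix a set
$R$ of $k-k_0$ points at distance more than $3t^2$ from each other and from all
slots.

We define random sets $X_0\subseteq X_1\subseteq\dots\subseteq X_t$. All random
choices are uniform and independent.
\begin{enumerate}
\item Each slot draws a residue modulo $2t$. Let $A$ consist of those integers
in the slots that are congruent to the residue of their slot. Set $X_0=A\cup R$.
\item In round $i=1,\dots,t$, each group picks one of its slots, possibly one it
has picked before. Let $S_i$ be the union of the slots picked in round $i$. Set
$X_i=X_{i-1}\cup S_i$.
\end{enumerate}
The points of $A$ are at pairwise distance at least $2t$, and $|A|=2K$.

\begin{lemma}\label{lem:opt}
We always have $\opt(X_i)\le t$.
\end{lemma}

\begin{proof}
If a slot of level $j$ has not been picked, it contains $P_j/(2t)$ points of
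$X_i$, spaced $2t$ apart. This number is even, so $P_j/(4t)$ facilities serve
these points within distance $t$. Summed over all slots, this gives $K$
facilities. A picked slot needs at most twice as many, and each group picks at
most a $1/t$ fraction of its slots. So $k_0$ facilities suffice for the slots,
and the others serve $R$.
\end{proof}

Write $\avg_S g=|S|^{-1}\sum_{z\in S}g(z)$, and define
\[
U_i=\E[\avg_A c_{X_i}]\qquad\text{and}\qquad V_i=\E[\avg_{S_i}c_{X_i}] .
\]
Filling a slot erases its residue. As a result, the whole slot inherits the cost
of its sparse points.

\begin{lemma}\label{lem:hide}
For $1\le i\le t$ we have $V_i\ge U_{i-1}$.
\end{lemma}

\begin{proof}
Condition on the picks of rounds $1,\dots,i$ and on the residues of the slots
outside $S_i$. This determines $X_i$. Each point of $S_i$ still belongs to $A$
with probability $1/(2t)$, and $|A\cap S_i|=|S_i|/(2t)$ always. Together
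with~\eqref{eq:mono}, this gives
\[
V_i=\E[\avg_{A\cap S_i}c_{X_i}]\ \ge\ \E[\avg_{A\cap S_i}c_{X_{i-1}}].
\]
Now condition on $A$ and $X_{i-1}$ instead. Each point of $A$ belongs to $S_i$
with probability $1/t^2$, and $|A\cap S_i|=|A|/t^2$ always. So the right-hand
side equals $U_{i-1}$.
\end{proof}

The following estimate supplies the factor $1/2$. Its proof is in the appendix.

\begin{lemma}\label{lem:slot}
Let $S$ be a set of $P$ consecutive integers with $d(z,F)\le M$ for all
$z\in S$. Then $\avg_S d(\cdot,F)\le(M+2)(1/2+M/P)$.
\end{lemma}

We combine the levels into one inequality that holds for every outcome.

\begin{lemma}\label{lem:outcome}
Let $i\ge1$, $|F|\le k$ and $M=\max_{z\in X_i}d(z,F)$. Then
\[
\avg_{S_i}d(\cdot,F)-\avg_A d(\cdot,F)\ \le\ \Big(\frac12+\frac3t\Big)M-t+3 .
\]
\end{lemma}

\begin{proof}
Let $H=(1/2+1/t)M+2$. By Lemma~\ref{lem:slot}, a picked slot of level $j$ has
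average cost at most $H$ whenever $M\le P_j/t$.

\textbf{Case 1 ($M\le t^2$).}
Since $P_1/t=4t^2$, the last observation applies to all levels. Hence
$\avg_{S_i}d(\cdot,F)\le H$. Each point of $R$ has a facility within distance
$t^2$. These $k-k_0$ facilities are distinct, and each is farther than
$2t^2\ge2t$ from $A$. Applying Lemma~\ref{lem:count} to the remaining facilities
gives
\[
\avg_A d(\cdot,F)\ge\frac{2t(2K-k_0)}{2K}=t-1 .
\]
The difference is thus at most $H-t+1$, which suffices.

\textbf{Case 2 ($M>t^2$).}
For a group $\Gamma$, let
$\Delta_\Gamma=\avg_{S_i\cap\Gamma}d(\cdot,F)-\avg_{A\cap\Gamma}d(\cdot,F)$. A
group holds the same fraction of $S_i$ as of $A$. So the left-hand side of the
lemma is a weighted average of the $\Delta_\Gamma$, in which each level has total
weight $1/t$. For a group of level $j$ there are three possibilities.
\begin{itemize}
\item If $M\le P_j/t$, then $\Delta_\Gamma\le H$.
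\item If $M\ge P_{j+1}/t=4t^2P_j$, then the diameter of $\Gamma$ is at most
$M/2$. As $d(\cdot,F)$ is $1$-Lipschitz, $\Delta_\Gamma\le M/2\le H$.
\item If $P_j/t<M<P_{j+1}/t$, then $\Delta_\Gamma\le M\le H+M/2$.
\end{itemize}
The third possibility occurs for at most one level. The weighted average is
therefore at most $H+M/(2t)$. Adding the positive quantity $M/t-t$ gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fnp}]
Let $\mech$ be $\alpha$-approximate. By Lemma~\ref{lem:opt},
$\MC(\mech,X_i)\le\alpha t$ for every realization of $X_i$. In particular,
$0\le U_i\le\alpha t$. Lemma~\ref{lem:hide} gives
\[
\sum_{i=1}^t(V_i-U_i)\ \ge\ U_0-U_t\ \ge\ -\alpha t .
\]
Taking expectations in Lemma~\ref{lem:outcome} shows that each summand is at
most $(1/2+3/t)\alpha t-t+3$. Hence $-\alpha\le\alpha t/2+3\alpha-t+3$, that is,
\[
\alpha\ \ge\ \frac{2(t-3)}{t+8}=2-\frac{22}{t+8}.
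\]
For large $k$ we may take $t=\Omega(\log k/\log\log k)$.
\end{proof}

\begin{remark}\label{rem:mass}
Incentives enter only through Lemma~\ref{lem:hide}. Under strategyproofness
alone, the agents who fill a slot must all start at the point being concealed. A
mechanism can then recognize that point by its multiplicity and favor it. The
proof of Theorem~\ref{thm:sp} avoids this by moving only a small block, which
conceals only the choice between two endpoints.
\end{remark}

\section{Two Facilities}

\begin{theorem}\label{thm:two}
There is a set-based strategyproof mechanism for two facilities with
approximation ratio at most $13/8$.
\end{theorem}

\subsection{Preliminaries}

Let $X$ be the set of reports. If $|X|=1$, we open both facilities at its point.
Otherwise let $a=\min X$, $b=\max X$ and $L=b-a$. The \emph{depth} of
$x\in[a,b]$ is $h(x)=\min\{x-a,b-x\}$.

The \emph{left cluster} consists of the reports in $[a,(a+b)/2]$, and the
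\emph{right cluster} of the others. Their convex hulls are $I_1=[a,a+\ell_1]$
and $I_2=[b-\ell_2,b]$. Put $\ell=\max\{\ell_1,\ell_2\}$, the largest depth of a
report. Then $\opt(X)=\ell/2$. Indeed, the centers of $I_1$ and $I_2$ achieve
this value, while $a$, $b$ and a deepest report are pairwise at least $\ell$
apart.

We call $X$ \emph{separated} if the gap $L-\ell_1-\ell_2$ between the clusters
exceeds $\ell$. The \emph{virtual span} of cluster $i$ is
\[
\Lambda_i=\min\{L,\ \ell_i+2\ell\}.
\]
If $X$ is not separated, then $\Lambda_1=\Lambda_2=L\le3\ell$.

\subsection{The Virtual-Span Mechanism}

Let $\langle u,v\rangle$ denote the outcome $\{a+u,\ b-v\}$.

\begin{definition}[Virtual-Span Mechanism]
Output $\langle0,0\rangle$ with probability $1/4$, and the \emph{central
outcome} $\langle\Lambda_1/6,\Lambda_2/6\rangle$ with probability $3/8$.
Distribute the remaining probability as follows.
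\begin{itemize}
\item If $X$ is not separated, output $\langle L/3,0\rangle$ and
$\langle0,L/3\rangle$ with probability $3/16$ each.
\item If $X$ is separated, output $\langle\ell_1,0\rangle$ and
$\langle0,\ell_2\rangle$ with probability $1/16$ each, and
$\langle(\Lambda_1-\ell_1)/2,0\rangle$ and
$\langle0,(\Lambda_2-\ell_2)/2\rangle$ with probability $1/8$ each.
\end{itemize}
\end{definition}

When analyzing a separated set, we may translate and reflect so that $a=0$ and
$\ell_1\le\ell_2=\ell$. We call this the \emph{normal form}. In it,
\[
\Lambda_1=\ell_1+2\ell\ \le\ \Lambda_2=\min\{L,3\ell\},\qquad
w:=\frac{\Lambda_2-\ell}2=\min\Big\{\frac{L-\ell}2,\ \ell\Big\},
\]
and the lottery is
\begin{equation}\label{eq:lottery}
\begin{array}{c|cccccc}
 & F_1&F_2&F_3&F_4&F_5&F_6\\ \hline
\text{left facility}&0&\Lambda_1/6&\ell_1&0&\ell&0\\
\text{right facility}&L&L-\Lambda_2/6&L&L-\ell&L&L-w\\
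16\cdot\text{probability}&4&6&1&1&2&2
\end{array}
\end{equation}
The left facility always lies in $[0,\ell]$, and the right one in $[L-\ell,L]$.

\begin{lemma}\label{lem:ratio}
The Virtual-Span Mechanism is $13/8$-approximate.
\end{lemma}

\begin{proof}
We show that the expected maximum cost is at most $13\ell/16$.

\textbf{Case 1 ($X$ is not separated).}
Here $L\le3\ell$. The outcome $\langle0,0\rangle$ has maximum cost $\ell$. The
central outcome has maximum cost at most $\max\{L/6,\ell-L/6\}=\ell-L/6$. The
other two outcomes serve all of $[a,b]$ within distance $L/3$. The expectation is
at most
\[
\tfrac14\ell+\tfrac38\big(\ell-\tfrac L6\big)+\tfrac38\cdot\tfrac L3
=\tfrac58\ell+\tfrac1{16}L\le\tfrac{13}{16}\ell .
\]

\textbf{Case 2 ($X$ is separated).}
Use the normal form. Every outcome has maximum cost at most $\ell$. In $F_2$, the
left cluster pays at most $\max\{\Lambda_1/6,\ell_1-\Lambda_1/6\}\le\ell/2$. The
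right cluster pays at most $\ell-\Lambda_2/6$, a quantity that is at least
$\ell/2$. In $F_6$, the maximum cost is at most $\max\{\ell_1,w,\ell-w\}=w$,
because $w\ge(\ell+\ell_1)/2$. The expectation is at most
\[
\tfrac38\big(\ell-\tfrac{\Lambda_2}6\big)+\tfrac18\cdot\tfrac{\Lambda_2-\ell}2
+\tfrac12\ell=\tfrac{13}{16}\ell. \qedhere
\]
\end{proof}

\subsection{Strategyproofness}

We split a misreport into two steps. First the false report is added. Then the
true report is withdrawn. We show that neither step helps the agent, using the
following formula for the cost inside a cluster.

\begin{lemma}\label{lem:cost}
For every $x\in I_i$ we have $8c_X(x)=\max\{5h(x),\ \Lambda_i-h(x)\}$. If $X$ is
not separated, this holds on all of $[a,b]$, with $\Lambda_i=L$.
\end{lemma}

\begin{proof}
Write $h=h(x)$. The outcome $\langle0,0\rangle$ costs $h$. We claim that the
central outcome costs $|h-\Lambda_i/6|$, and that the remaining outcomes together
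contribute $\Lambda_i/16$ to the expectation. This gives
\[
c_X(x)=\tfrac14h+\tfrac38\big|h-\tfrac{\Lambda_i}6\big|+\tfrac{\Lambda_i}{16}
=\tfrac18\max\{5h,\Lambda_i-h\}.
\]

Suppose that $X$ is not separated. The central outcome is symmetric, so it costs
$|h-L/6|$. The last two outcomes cost $|h-L/3|$ and $\min\{h,2L/3-h\}$ in some
order. These add up to $L/3$, as required.

Now let $X$ be separated and in normal form. A point $x\in I_1$ is within $\ell$
of the left facility and farther than $\ell$ from the right one. So $F_2$ costs
$|h-\Lambda_1/6|$, and $F_3,\dots,F_6$ cost $\ell_1-h$, $h$, $\ell-h$ and $h$.
These four contribute $(\ell_1+2\ell)/16=\Lambda_1/16$.

Finally, let $x=L-h\in I_2$. Since $\Lambda_1\le\Lambda_2$, the right facility is
the nearer one in $F_2$. The outcomes $F_3,\dots,F_6$ cost
\[
h,\qquad \ell-h,\qquad \min\{h,L-\ell-h\},\qquad |h-w| .
\]
If $h\le w$, the last two are $h$ and $w-h$. If $h>w$, then $w=(L-\ell)/2$, and
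they are $2w-h$ and $h-w$. In both cases the four outcomes contribute
$(\ell+2w)/16=\Lambda_2/16$.
\end{proof}

Below, a superscript indicates the set to which a parameter refers.

\paragraph{Step 1: Adding Reports.}

\begin{lemma}\label{lem:add}
If $x\in X\subseteq Y$, then $c_X(x)\le c_Y(x)$.
\end{lemma}

\begin{proof}
We may assume $|X|\ge2$. For $x\in I_i$, let $e=\ell_i-h(x)$ be the distance from
$x$ to the inner end of its cluster. Lemma~\ref{lem:cost} reads
\[
8c_X(x)=\max\big\{5h,\ \min\{L-h,\ 2\ell+e\}\big\}.
\]
Both $h=\min\{x-a,b-x\}$ and $L-h=\max\{x-a,b-x\}$ can only grow when reports are
added. If $Y$ is not separated, its inner minimum equals $L^Y-h^Y$, and we are
done. Otherwise it remains to show that
\[
\min\{L^X-h^X,\ 2\ell^X+e^X\}\le2\ell^Y+e^Y .
\]
If $X$ lies in one cluster of $Y$, this follows from $L^X\le\ell^Y$. If not, the
gap of $Y$ divides $X$ into two parts, and the distance between these parts
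exceeds the length of either. They are therefore the two clusters of $X$. Hence
$\ell^X\le\ell^Y$ and $e^X\le e^Y$.
\end{proof}

\paragraph{Step 2: Withdrawing the True Report.}
We need a lower bound on the cost between two separated clusters. Its proof is
in the appendix.

\begin{lemma}\label{lem:gap}
If $X$ is separated and $x$ lies between $I_1$ and $I_2$, then
$8c_X(x)\ge\max\{5h(x),2\ell\}$.
\end{lemma}

\begin{lemma}\label{lem:withdraw}
Let $X$ be nonempty, $x\in\R$ and $Y=X\cup\{x\}$. Then $c_Y(x)\le c_X(x)$.
\end{lemma}

\begin{proof}
If $|X|=1$, then $c_Y(x)=0$. Assume $|X|\ge2$. Parameters without a superscript
refer to $X$.

\textbf{Case 1 ($x\notin[a,b]$).}
Let $x=a-\delta$ with $\delta>0$; the other side is analogous. All facilities of
$\mech(X)$ lie in $[a,b]$, so $8c_X(x)=\Lambda_1+8\delta$. Adding $x$ moves the
midpoint to the left and raises each depth by at most $\delta$. Thus
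$L^Y=L+\delta$, $\ell_1^Y\le\ell_1+\delta$ and $\ell^Y\le\ell+\delta$. It follows
that $8c_Y(x)=\Lambda_1^Y\le\Lambda_1+3\delta$.

\textbf{Case 2 ($x\in I_1\cup I_2$, or $x\in[a,b]$ and $X$ is not separated).}
In the first situation, no parameter changes. In the second, $Y$ has the same
extremes as $X$ and is not separated either. In both, the lottery is unchanged.

\textbf{Case 3 ($X$ is separated and $x$ lies in its gap).}
Now $x$ is the inner end of its cluster in $Y$, and $\ell^Y=\max\{\ell,h(x)\}$.
By Lemmas~\ref{lem:cost} and~\ref{lem:gap},
\[
8c_Y(x)\le\max\{5h(x),2\ell^Y\}=\max\{5h(x),2\ell\}\le8c_X(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The mechanism is set-based, and Lemma~\ref{lem:ratio} gives its ratio. Suppose
that an agent at $x$ deviates, changing the set of reports from $X$ to $X'$. Then
$X\subseteq X'\cup\{x\}$. Lemmas~\ref{lem:add} and~\ref{lem:withdraw} give
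$c_X(x)\le c_{X'\cup\{x\}}(x)\le c_{X'}(x)$.
\end{proof}

\section{Conclusion and Future Directions}

With one facility on the line, randomization brings the egalitarian ratio down
to $3/2$. We showed that this guarantee is lost with many facilities, and that
the optimal ratio of false-name-proof mechanisms tends to $2$. For two
facilities, we improved the upper bound from $5/3$ to $13/8$.

Two gaps remain. For arbitrary strategyproof mechanisms and large $k$, the
optimal ratio lies between $5/3-o(1)$ and $2$. By Theorem~\ref{thm:fnp}, a
mechanism whose ratio stays bounded away from $2$ must use the multiplicities or
identities of the agents, although the objective depends on neither. For $k=2$,
the optimal ratio lies between $3/2$ and $13/8$.

\begin{thebibliography}{99}

\bibitem{AMS} H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Anchoring for truthfulness: The random-anchor volume mechanism for
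multi-facility location. arXiv:2608.16550, 2026.

\bibitem{BT} Z.~Barak and I.~Talgam-Cohen.
Ex-ante versus ex-post: Egalitarian facility location mechanism design.
arXiv:2608.14499, 2026.

\bibitem{survey} H.~Chan, A.~Filos-Ratsikas, B.~Li, M.~Li, and C.~Wang.
Mechanism design for facility location problems: A survey. In \emph{IJCAI}, 2021.

\bibitem{EGNPS} B.~Escoffier, L.~Gourv\`es, K.~T.~Nguyen, F.~Pascual, and
O.~Spanjaard. Strategy-proof mechanisms for facility location games with many
facilities. In \emph{ADT}, 2011.

\bibitem{FT14} D.~Fotakis and C.~Tzamos.
On the power of deterministic mechanisms for facility location games.
\emph{ACM Transactions on Economics and Computation}, 2(4), 2014.

\bibitem{FT16} D.~Fotakis and C.~Tzamos.
Strategyproof facility location for concave cost functions.
\emph{Algorithmica}, 76(1), 2016. Preliminary version in \emph{EC}, 2013.

\bibitem{GKSS} R.~Gomes, S.~Klumper, G.~Sch\"afer, and J.~Schl\"oter.
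Improved lower bounds and output augmentation for facility location mechanisms.
arXiv:2607.20196, 2026.

\bibitem{HI} J.~Hastings and M.~Ivkov.
Maximum-cost strategic facility location: The limits of randomization.
arXiv:2608.16019, 2026.

\bibitem{Jia} J.~Jia.
Product gap mechanisms for multi-facility location. arXiv:2608.19633, 2026.

\bibitem{LSWZ} P.~Lu, X.~Sun, Y.~Wang, and Z.~A.~Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{EC}, 2010.

\bibitem{MP} M.~Ma and B.~Peng.
Breaking the 4-approximation barrier in strategyproof two-facility location.
arXiv:2608.09061, 2026.

\bibitem{NPS} K.~T.~Nguyen, L.~Perotin, and B.~Simon.
Strategic facility location in Euclidean spaces. arXiv:2609.05132, 2026.

\bibitem{PT} A.~D.~Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.
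Preliminary version in \emph{EC}, 2009.

\bibitem{STY} A.~Sonoda, T.~Todo, and M.~Yokoo.
False-name-proof locations of two facilities: Economic and algorithmic
approaches. In \emph{AAAI}, 2016.

\bibitem{TIY} T.~Todo, A.~Iwasaki, and M.~Yokoo.
False-name-proof mechanism design without money. In \emph{AAMAS}, 2011.

\end{thebibliography}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:slot}]
Write $d(z)=d(z,F)$ and $s=\lceil M\rceil+1\le M+2$. If $s>P$, the claimed bound
is at least $M$, so assume $s\le P$. On the convex hull of $S$ we have
$d\le M+1/2\le s$.

We claim that $d(z)+d(z+s)\le s$ whenever $z,z+s\in S$. This is clear if a
facility lies in $[z,z+s]$. Otherwise
\[
d(z+u)=\min\{d(z)+u,\ d(z+s)+s-u\}\qquad\text{for }0\le u\le s .
\]
Since $|d(z)-d(z+s)|\le s$, the two terms are equal for some $u\in[0,s]$. Their
common value is $(d(z)+d(z+s)+s)/2$. It is at most $s$, which proves the claim.

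Sum the claim over the $P-s$ admissible values of $z$. Then add the costs of the
first $s$ points and of the last $s$ points of $S$. Every point is now counted
twice, so $2\sum_{z\in S}d(z)\le Ps+2sM$. Dividing by $2P$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Use the normal form, so that $x\in[\ell_1,L-\ell]$. The function $c_X$ is concave
on any interval whose interior contains no facility of~\eqref{eq:lottery}. The
only facilities that can lie strictly inside the gap are $\Lambda_1/6$ and
$\ell$. The function $\max\{5h(x),2\ell\}$ is convex on either side of $L/2$. It
therefore suffices to check the following points.

\textbf{The ends of the gap.}
Lemma~\ref{lem:cost} gives $8c_X(\ell_1)=\max\{5\ell_1,2\ell\}$ and
$8c_X(L-\ell)\ge5\ell$.

\textbf{The point $x=\Lambda_1/6$, if it exceeds $\ell_1$.}
Here $x\le\ell/2$, and the outcomes $F_1,\dots,F_6$ cost
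\[
x,\quad 0,\quad x-\ell_1,\quad x,\quad \ell-x,\quad x .
\]
So $16c_X(x)=6x-\ell_1+2\ell=4\ell$. Moreover,
$5x=\Lambda_1-x<\Lambda_1-\ell_1=2\ell$.

\textbf{The point $x=\ell$.}
The outcomes cost at least
\[
\ell,\quad \ell-\Lambda_1/6,\quad \ell-\ell_1,\quad \ell_1,\quad 0,\quad
(\ell+\ell_1)/2 .
\]
For $F_2$ this uses $L-\Lambda_2/6\ge5\Lambda_1/6\ge2\ell-\Lambda_1/6$. For $F_4$
it uses $L-2\ell\ge\ell_1$. For $F_6$ it uses
$L-w-\ell\ge(L-\ell)/2\ge(\ell+\ell_1)/2$. So
$16c_X(\ell)\ge12\ell-\Lambda_1+\ell_1=10\ell$.

\textbf{The point $x=L/2$.}
Here $x\ge\ell$, and the outcomes cost
\[
x,\quad x-\Lambda_2/6,\quad x-\ell_1,\quad x-\ell,\quad x-\ell,\quad x-w .
\]
So $16c_X(x)=8L-\Lambda_1-2\Lambda_2\ge5L=10h(x)$, and $5h(x)\ge2\ell$.
\end{proof}

\end{document}
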